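\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=teal,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cart}{\mathbin{\square}}
\newcommand{\xp}{\mathbf{XP}}
\newcommand{\fpt}{\mathbf{FPT}}
\newcommand{\dtime}{\mathbf{DTIME}}
\newcommand{\lfmis}{\mathrm{LFMIS}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\bl}{\mathtt{b}}
\newcommand{\qacc}{q_{\mathrm{accept}}}

\title{A Short Proof of a Tight Lower Bound for\\ LFMIS on Factored Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A factored graph is described by a formula of products and unions on $k$ small graphs, each with at most $n$ vertices. Gupta, Huang, Impagliazzo, Woo and Ye proved that deciding membership in the lexicographically first maximal independent set of such a graph is $\xp$-complete and requires $n^{\Omega(\sqrt{k})}$ time.

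We give a short, self-contained proof of their theorem. The reduction is a one-line formula, and its correctness is a single induction that treats all cells of a computation alike. The formula has only linearly many leaves, so the lower bound improves to $n^{\Omega(k)}$. This is optimal up to the constant in the exponent.
\end{abstract}

\section{Introduction}

A large graph with a regular structure can have a very short description. A grid, for instance, is determined by the two paths whose product it is. It is natural to ask when an algorithm can work with the short description directly, and when it can do little better than expand it.

Gupta, Huang, Impagliazzo, Woo and Ye \cite{GHIWY} posed this question for graphs described by products and unions of $k$ small graphs. For a polynomial-time problem, expanding the description gives an algorithm with exponent $O(k)$. Their first main theorem shows that for the Lexicographically First Maximal Independent Set (LFMIS) problem, the exponent must grow at least like $\sqrt{k}$. In this paper we give a simpler proof of that theorem, and the simpler proof also yields the right order of growth.

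\subsection{Definition of Factored Graphs}

Graphs are directed and may have loops, as in \cite{GHIWY}. Three operations are available.
\begin{enumerate}
\item \textbf{Cartesian product.} $A\cart B$ has vertex set $V(A)\times V(B)$. An edge moves one coordinate along an edge of its factor and leaves the other unchanged.
\item \textbf{Tensor product.} $A\times B$ has vertex set $V(A)\times V(B)$. An edge moves both coordinates along edges of their factors.
\item \textbf{Union.} $A\cup B$ is obtained by uniting the vertex sets and uniting the edge sets.
\end{enumerate}
A \emph{factored graph of complexity $(n,k)$} is a formula in these operations with at most $k$ leaves, counted with repetition. Each leaf is an explicit graph on at most $n$ vertices, numbered $0,1,2,\dots$. Nested tuples are flattened, so the vertices of a factored graph are tuples of numbers, and they are ordered lexicographically. Since $X\cup X=X$, requiring exactly $k$ leaves would change nothing.

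\subsection{Our Contributions}

\begin{theorem}[$\xp$-completeness of LFMIS, with a tight exponent]\label{thm:main}
On factored graphs, LFMIS is $\xp$-complete under $\fpt$-reductions and is not in $\fpt$. Instances of complexity $(n,k)$ can be solved in time $n^{O(k)}$, but for every sufficiently large $k$, no deterministic multitape Turing machine solves them in time $O(n^{k/19})$.
\end{theorem}

This contains Theorem~1.1 of \cite{GHIWY}, whose lower bound is $n^{\Omega(\sqrt k)}$. It also closes, for LFMIS, the gap between $\sqrt k$ and $k$ raised in the conclusion of that paper. On a polynomially equivalent model, such as the RAM, only the constant $19$ changes. We use no result of \cite{GHIWY}, and we do not revisit its separate theorems on clique counting and reachability.

\subsection{Technical Overview}

We keep the plan of \cite{GHIWY}. Each cell of the computation table of a Turing machine becomes a clique of candidate vertices. Tensor products supply edges between conflicting candidates, so that the greedy algorithm selects the correct candidate in each clique. We change two things.

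\paragraph*{Candidates are windows.}
In \cite{GHIWY}, a candidate guesses the content of its own cell. A neighboring cell gives only partial information about that content. The proof therefore needs four consistency functions, special symbols and horizontal edges for the input, and separate arguments for the first row, the boundary, the possible head positions, and the rows after halting.

Our candidates instead guess the \emph{three cells above}. Each of those cells then dictates exactly one coordinate of the guess. If a cell lies outside the table, nothing constrains its coordinate, and the greedy algorithm fills in the least symbol $\bot$, which we take to mean ``outside the table''. The first row and the boundary thus take care of themselves. The input is stored in the states of the machine.

\paragraph*{The clock need not be a path.}
In \cite{GHIWY}, rows and columns are indexed by a path that counts through all $m$-digit numbers. It takes $m^2$ leaves, because a carry can have any length. We let a carry move just one position per step. The resulting graph branches, but it has a rank function that every edge raises by one, and the simulation needs no more than a rank. Carries between adjacent digits fit into two Cartesian products, with $2m$ leaves in total.

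\subsection{Related Work}

The closest work is \cite{GHIWY}, which has the only earlier proof that we know. On explicit graphs, LFMIS is $\mathbf P$-complete \cite{Cook85}. Unconditional $n^{\Omega(k)}$ bounds have been derived from the time hierarchy theorem for pebble games \cite{AIK,Berkholz} and for intersections of a pushdown automaton with finite automata \cite{SW,BM}.

Several of our ingredients are classical. The computation table goes back to Cook \cite{Cook71}, and storing an input in the finite control is folklore. Our rank function uses the weights of the skew binary number system \cite{Myers,EJK}, in a larger base. Splitting adjacent pairs by parity is familiar from block cellular automata \cite{TM}. The principle that a deterministic local computation behaves identically on a graph and on its covers is due to Angluin \cite{Angluin}.

\subsection{Outline}

Section~\ref{sec:prelims} recalls the complexity-theoretic background. Section~\ref{sec:lfmis} proves Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} lists two open questions.

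\section{Preliminaries}\label{sec:prelims}

\subsection{Parameterized Complexity}

Consider instances of length $n$ with a parameter $\kappa$, and let $f$ range over computable functions. A problem is in $\fpt$ if it can be solved in time $f(\kappa)n^{O(1)}$, and in $\xp$ if it can be solved in time $f(\kappa)n^{f(\kappa)}$. An $\fpt$-reduction is a many-one reduction that runs in time $f(\kappa)n^{O(1)}$ and whose output parameter is bounded by a computable function of $\kappa$. The parameter of a factored graph is its number of leaves.

\subsection{Turing Machines}

By a \emph{machine} we mean a deterministic Turing machine with one tape, whose cells are numbered $0,1,2,\dots$. The head starts on cell $0$ and moves left or right in each step. Cell $0$ holds an endmarker $\triangleright$, which the head never overwrites or moves to the left of. The input follows the endmarker, and all other cells hold the blank $\bl$. A machine accepts by halting in state $\qacc$, and does so only with its head on cell $0$ and with cell $1$ blank. A halting configuration repeats forever.

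We use two textbook facts \cite{HS65,HS66}, in which $\dtime$ refers to multitape Turing machines.
\begin{itemize}
\item A multitape Turing machine with running time $t\ge n$ can be simulated by a one-tape machine in time $O(t^2)$. Meeting the conventions above costs a further constant factor.
\item (Time hierarchy.) $\dtime(n^{\ell})\subsetneq\dtime(n^{\ell+1})$ for every integer $\ell\ge1$.
\end{itemize}

\section{Lexicographically First Maximal Independent Set on Factored Graphs}\label{sec:lfmis}

\subsection{Problem Definition}

\begin{definition}
Scan the vertices of $G$ in order. \emph{Select} a vertex exactly when no earlier selected vertex is joined to it by an edge in either direction. The set of selected vertices is $\lfmis(G)$. The LFMIS problem asks, given a factored graph $G$ and a vertex $s$, whether $s\in\lfmis(G)$.
\end{definition}

\subsection{LFMIS and Computation in Polynomial Time}

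The theorem follows from one reduction.

\begin{lemma}[Key reduction]\label{lem:key}
Fix a machine $M$. Let $x$ be an input, let $n=\max(2,|x|)$, and let $m\ge3$ be an odd integer such that $M$ halts on $x$ within $n^m$ steps. From $x$ and $m$ one can construct, in time $O(mn^{\gamma})$, a factored graph $G$ of complexity $(O(n),9m+4)$ and a vertex $s$ such that
\[
s\in\lfmis(G)\iff M\text{ accepts }x.
\]
Here $\gamma$ is an absolute constant, and the hidden constants depend only on $M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} For $n\ge 2$, a factored graph of complexity $(n,k)$ has at most $n^k$ vertices, by induction on the formula. Building it from the leaves up and scanning its vertices takes time $n^{O(k)}$. In particular the problem is in $\xp$.

\emph{Hardness.} A problem in $\xp$ is decided by a machine $M$ within $n^{m(\kappa)}$ steps, for a computable function $m$ with odd values at least $3$. (Factors independent of $n$ can be absorbed into the exponent because $n\ge2$.) Lemma~\ref{lem:key} is then an $\fpt$-reduction with output parameter $9m(\kappa)+4$. If $\xp$ is defined nonuniformly, slice by slice, apply the lemma to the machine for each slice.

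\emph{Lower bound.} Put $\ell=\lfloor(k-31)/18\rfloor$, and let $k$ be large enough that $\ell\ge\max(\gamma,k/19)$. Choose $L\in\dtime(n^{\ell+1})\setminus\dtime(n^\ell)$. Some machine decides $L$ in time $O(n^{2\ell+2})$, hence within $n^{2\ell+3}$ steps on all but finitely many inputs. With $m=2\ell+3$, Lemma~\ref{lem:key} maps these inputs in time $O(n^\gamma)$ to instances of complexity $(O(n),k)$, since $9m+4=18\ell+31\le k$. Solving those instances in time $O(n^{k/19})$ would put $L$ in $\dtime(n^\ell)$, a contradiction.

Finally, an $\fpt$ algorithm would have the same exponent for every $k$, which the lower bound excludes.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. Fix $M$, $x$, $n$ and $m$ as in its statement.

\subsection{Proof Setup}

\subsubsection{The Clock}

Rows and columns will be indexed by the following graph, which we build in Section~\ref{sec:clock}.

\begin{lemma}[Clock]\label{lem:clock}
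There are an integer $T\ge n^m+4n$, an explicit factored graph $H$ of complexity $(n+1,2m)$ with vertex set $\{0,\dots,n\}^m$, and a function $\rk\colon V(H)\to\{0,\dots,T\}$ such that:
\begin{enumerate}
\item[(a)] every edge leads to a lexicographically later vertex and raises the rank by exactly $1$;
\item[(b)] every vertex of rank above $0$ has an in-neighbor, and every vertex of rank below $T$ has an out-neighbor;
\item[(c)] $\mathbf 0=(0,\dots,0)$ has rank $0$, and $\mathbf n=(n,\dots,n)$ has rank $T$.
\end{enumerate}
\end{lemma}

\subsubsection{The Computation Table}

Let $M_x$ be the machine that starts on the empty input, writes $x$, walks back to cell $0$, and continues as $M$. This takes $2|x|+2$ additional steps, with one new state for each. Thus $M_x$ has $O(n)$ states and halts within $n^m+2n+2\le T-2$ steps. Let $q_0$ be its start state.

We write a configuration as a row of \emph{entries}. The entry of the scanned cell is a \emph{head} $(q,a)$, consisting of the state and the scanned symbol. The entry of any other cell is its tape symbol. Let $\bot$ be a new symbol. A \emph{window} is a triple $\sigma=(\sigma_{-1},\sigma_0,\sigma_1)$ whose coordinates are entries or $\bot$, with at most one head among them. There are $O(n)$ windows.

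Define a function $F$ from windows to entries. First set
\begin{equation}\label{eq:start}
F(\bot,\bl,\bl)=(q_0,\triangleright),\qquad F(\sigma)=\bl\quad\text{whenever }\sigma_0=\bot .
\end{equation}
For every other window, $F(\sigma)$ is the entry of the middle cell after one step of $M_x$. That is, a head in the middle is replaced by the symbol it writes, or is kept if it has halted. A tape symbol in the middle is kept, and is paired with the new state if a neighboring head moves onto it.

The \emph{table} consists of the positions $(t,j)$ with $0\le t,j\le T$. Put $c(t,j)=\bot$ outside the table, and fill in the table row by row using
\begin{equation}\label{eq:table}
\sigma(t,j)=\bigl(c(t-1,j-1),\ c(t-1,j),\ c(t-1,j+1)\bigr),\qquad c(t,j)=F(\sigma(t,j)).
\end{equation}
Row $0$ is blank, and row $1$ is the initial configuration of $M_x$. From then on cell $0$ is never blank, so \eqref{eq:start} is not used again. Hence row $t\ge1$ is the configuration after $t-1$ steps; its head is at a position at most $t-1$, so it never leaves the table. In particular every $\sigma(t,j)$ is a window. Since $M_x$ has halted by row $T-1$,
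\begin{equation}\label{eq:accept}
M\text{ accepts }x\iff \sigma(T,0)=\sigma^*,\qquad\text{where }\sigma^*=\bigl(\bot,(\qacc,\triangleright),\bl\bigr).
\end{equation}

\subsection{The Key Reduction}

\subsubsection{Definition of the Graph}

Order the entries arbitrarily, place $\bot$ before all of them, and number the windows in lexicographic order. We use four leaves whose vertices are the windows. The graph $K$ has an edge between every two distinct windows. For $d\in\{-1,0,1\}$, the graph $R_d$ has an edge $\sigma'\to\sigma$ exactly when $F(\sigma')\ne\sigma_d$.

Let $I$ be the graph on $\{0,\dots,n\}$ whose edges are the loops, and let $J=I\times\dots\times I$ with $m$ factors. Then $J$ has vertex set $V(H)$, and its edges are again the loops. Put
\[
S_{-1}=H,\qquad S_0=J,\qquad S_1=H\text{ with all edges reversed}.
\]
A formula for $S_1$ is obtained from that of $H$ by reversing the edges of each leaf. By Lemma~\ref{lem:clock}, a vertex of rank $j$ has an in-neighbor in $S_d$ exactly when $0\le j+d\le T$, and all such in-neighbors have rank $j+d$. The graph of the reduction is
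\begin{equation}\label{eq:G}
G=(J\times J\times K)\ \cup\ \Bigl(H\times\bigcup_{d\in\{-1,0,1\}}(S_d\times R_d)\Bigr).
\end{equation}
Its vertices have the form $(u,v,\sigma)$, with $u,v\in V(H)$ and $\sigma$ a window. Those with given $u$ and $v$ form the \emph{block} $(u,v)$, whose \emph{position} is $(\rk u,\rk v)$. Several blocks may share a position.

\subsubsection{The Greedy Algorithm Fills In the Table}

\begin{lemma}\label{lem:greedy}
In every block at position $(t,j)$, exactly one vertex is selected, and its window is $\sigma(t,j)$.
\end{lemma}

\begin{proof}
The first term of \eqref{eq:G} makes each block a clique. Every other edge follows an edge of $H$ in the coordinate $u$, so by Lemma~\ref{lem:clock}(a) it leads to a later block. Call a vertex \emph{free} if it has no selected in-neighbor outside its block. Then the greedy algorithm selects the first free vertex of each block, if there is one, and no other vertex of that block.

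We use induction on $t$. Fix a block $(u,v)$ at position $(t,j)$, and fix $d\in\{-1,0,1\}$. The edges that enter this block through $R_d$ come from the blocks $(u',v')$ with $u'\to u$ in $H$ and $v'\to v$ in $S_d$. Such blocks exist exactly when $(t-1,j+d)$ lies in the table, and all of them have that position. By induction each has one selected vertex, whose window $\sigma'$ satisfies $F(\sigma')=c(t-1,j+d)$. By the definition of $R_d$, the vertex $(u,v,\sigma)$ is therefore free if and only if
\[
\sigma_d=c(t-1,j+d)\quad\text{for every $d$ such that $(t-1,j+d)$ lies in the table.}
\]
The window $\sigma(t,j)$ satisfies this condition, and it has the least symbol $\bot$ in every unconstrained coordinate. So it is the first window that does. (For $t=0$ no coordinate is constrained, and the induction hypothesis is not used.)
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $s=(\mathbf n,\mathbf 0,\sigma^*)$. Its block has position $(T,0)$, so by Lemma~\ref{lem:greedy} and \eqref{eq:accept}, $s$ is selected if and only if $M$ accepts $x$. The formula \eqref{eq:G} has
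\[
(2m+1)+2m+(2m+1)+(m+1)+(2m+1)=9m+4
\]
leaves. Each has $O(n)$ vertices and can be written down in time $O(n^\gamma)$ for an absolute constant $\gamma$.
\end{proof}

\subsection{Factored Graph Construction of the Clock}\label{sec:clock}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
On the digits $\{0,\dots,n\}$, let $P$ be the path $0\to1\to\dots\to n$, and let $W$ have the single edge $n\to0$. Let $D$ be the Cartesian product of $(m-1)/2$ copies of $P\times W$, and put
\[
H=(D\cart P)\cup(I\times D).
\]
This formula has $2m$ leaves, and its edges are exactly the following moves on $(u_1,\dots,u_m)$.
\begin{itemize}
\item \emph{Tick:} if $u_m<n$, add $1$ to $u_m$.
\item \emph{Carry:} if $u_i<n$ and $u_{i+1}=n$, add $1$ to $u_i$ and set $u_{i+1}$ to $0$.
\end{itemize}
Indeed, $D\cart P$ gives the ticks and the carries with $i$ odd, and $I\times D$ gives the carries with $i$ even.

Define weights by $w_m=1$ and $w_i=nw_{i+1}+1$. Let $\rk u=\sum_i w_iu_i$ and $T=\rk\mathbf n$. Then (c) holds, and
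\[
T\ge n(w_1+w_{m-1}+w_m)\ge n(n^{m-1}+3+1)=n^m+4n.
\]
A tick raises the rank by $w_m=1$, and a carry raises it by $w_i-nw_{i+1}=1$. In both moves the leftmost digit that changes increases. This proves (a).

For (b), suppose $u\ne\mathbf 0$ and let $u_i$ be its last nonzero digit. If $i=m$, then $u$ is the result of a tick. Otherwise $u_{i+1}=0$, and $u$ is the result of a carry. Now suppose $u\ne\mathbf n$ and let $u_i$ be its last digit below $n$. If $i=m$, then a tick applies to $u$. Otherwise $u_{i+1}=n$, and a carry applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Future Work}\label{sec:conclusion}

For LFMIS, expanding a factored graph is optimal up to a constant factor in the exponent. We have not tried to optimize that constant, and its true value remains open. Also, Cartesian products enter our reduction only through the clock. Does the bound $n^{\Omega(k)}$ still hold for formulas that use only tensor products and unions?

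\end{document}
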